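\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\hh}{\tilde h}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}

\title{On the Fading Number of Noncoherent Relay Channels:\\ Exact Values and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noncoherent relay channel with regular Gaussian fading is considered at high signal-to-noise ratio. Koch and Kramer showed that its fading number is within one bit of that of full transmitter--relay cooperation when the fading into the relay is at least as predictable as the fading out of it. It is shown that the best constant in this statement is $1/e$ nats. The fading number is found exactly for a class of spectra, and to within a vanishing error for all spectra as the two relay links become slow. It is also shown that, when the direct link has a spectral density, the relay increases the fading number if and only if the relay--receiver fading is strictly more predictable than the direct fading. This answers a question of Koch and Kramer. Finally, the smallest and largest fading numbers compatible with three given prediction errors are determined up to absolute constants. Their difference is unbounded, so no function of the prediction errors approximates the fading number to within a constant.
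\end{abstract}

\section{Introduction}
A fading channel is \emph{noncoherent} if the terminals know the law of the fading but must do without its realization. When the fading is \emph{regular}, meaning that its past does not determine its present, capacity grows only like $\log\log\SNR$ in the signal-to-noise ratio (SNR). The quality of the channel then shows in the constant term, the \emph{fading number} of Lapidoth and Moser \cite{LM}. For networks, the coefficient of $\log\log\SNR$ was found in \cite{Lnet}, and the fading number of a multiple-access channel in \cite{LinM}.

Koch and Kramer \cite{KK} bounded the fading number of the relay channel in terms of the prediction errors $\eps_1^2$, $\eps_2^2$, and $\eps_3^2$ of the transmitter--relay, transmitter--receiver, and relay--receiver links. Their bounds coincide if $\eps_2^2\le\eps_3^2$, in which case the relay is of no use. They differ by at most one bit if $\eps_1^2\le\eps_3^2$, and they can be arbitrarily far apart otherwise. Whether the relay helps when $\eps_3^2<\eps_2^2\le\eps_1^2+\eps_3^2$ was left open. We know of no sharper published bounds for this channel. Later refinements of the cut-set bound, such as \cite{WOX,LO,EGN}, concern memoryless channels.

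In this paper we improve both bounds of \cite{KK}, with three consequences. First, the new bounds meet for a class of spectra and, in a slow-fading limit, for all spectra. In particular, one bit can be replaced by $1/e$ nats (about $0.53$ bits) and by nothing smaller. Second, if the direct link has a spectral density, then the relay helps exactly when $\eps_3^2<\eps_2^2$, however unpredictable the link into the relay may be. Third, in the remaining regime $\eps_3^2<\min\{\eps_1^2,\eps_2^2\}$ we find, up to absolute constants, the best bounds that can be expressed through the prediction errors. We do not obtain a formula valid for all spectra, and the third result shows that such a formula would have to involve more than the prediction errors.

Sections~\ref{sec:model} and \ref{sec:cap} set up the model and recall the fading number. The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:upper}--\ref{sec:range}. Section~\ref{sec:concl} lists what remains open. Two coding lemmas are proved in the appendices.

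\section{Channel Model}
\label{sec:model}
We use the model of \cite{KK}, with the noise variance normalized to one. At time $k$ the relay and the receiver observe
\begin{align}
Y_{r,k}&=H_{1,k}X_k+Z_{r,k},\\
Y_k&=H_{2,k}X_k+H_{3,k}X_{r,k}+Z_k .
\end{align}
The sequence $X^n=(X_1,\dots,X_n)$ is a function of a uniformly distributed message $M$, and $X_{r,k}$ is a function of $Y_r^{k-1}$. The inputs obey $|X_k|^2\le\SNR$ and $|X_{r,k}|^2\le\rho^2\,\SNR$, where $\rho>0$ is fixed.

Throughout, ``Gaussian'' means zero-mean, circularly-symmetric, complex Gaussian, and ``standard'' adds identity covariance. The three fading processes, the two noise processes, and $M$ are independent. The noises are i.i.d.\ standard Gaussian. Each $\{H_{\ell,k}\}$ is a unit-variance, stationary and ergodic Gaussian process with spectral distribution function $F_\ell$ on $[-1/2,1/2]$. It is regular, so the error in predicting it from its infinite past is
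\[
\eps_\ell^2=\exp\int\log F_\ell'(\lambda)\,d\lambda\in(0,1].
\]
Logarithms are natural, and we put $a_\ell\triangleq\log(1/\eps_\ell^2)$.

We need two classical facts \cite{Doob,GS}. Let $\K_\ell$ be the covariance matrix of $n$ consecutive samples of $\{H_{\ell,k}\}$. By Szeg\H{o}'s theorem,
\begin{equation}
\label{eq:szego}
\lim_{n\to\infty}\frac1n\log\det(\K_\ell+\delta\Id)=\int\log\bigl(F_\ell'(\lambda)+\delta\bigr)\,d\lambda,\qquad\delta\ge0,
\end{equation}
and the right-hand side tends to $-a_\ell$ as $\delta\downarrow0$. Next, ergodicity makes $F_\ell$ continuous, so by Wiener's lemma the autocovariance $r_\ell(\cdot)$ satisfies $\frac1T\sum_{t\le T}|r_\ell(t)|^2\to0$. Hence any finitely many sequences $d\mapsto r_\ell(jd+i)$, with integers $j\ge1$ and $i$, tend to zero along a common subsequence.

One result involves finer information on $F_3$. For $t\ge1$ let
\[
A_t\triangleq\frac{\eps_3^2}{\operatorname{Var}\bigl(H_{3,0}\bigm|H_{3,k},\ k<t,\ k\ne0\bigr)}\ge1,
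\qquad
\Theta(s)\triangleq\sum_{t\ge1}A_t^{-s/2}.
\]
Suppose that $F_3$ has the density $\eps_3^2|\phi(e^{-\mathrm{i}2\pi\lambda})|^2$, where $\phi$ is outer and $\phi(0)=1$, and write $1/\phi(z)=\sum_i\alpha_iz^i$. Then Nakazi's formula \cite{Nak} (see also \cite{KPI}) states that
\begin{equation}
\label{eq:nakazi}
A_t=|\alpha_0|^2+\dots+|\alpha_{t-1}|^2 .
\end{equation}

\section{Channel Capacity and Fading Number}
\label{sec:cap}
The capacity $C(\SNR)$ is the supremum of the rates at which $M$ can be recovered from $Y^n$ with vanishing error probability. The fading number is
\[
\chi\triangleq\varlimsup_{\SNR\to\infty}\bigl\{C(\SNR)-\log\log\SNR\bigr\}.
\]
Link $\ell$ by itself has the fading number $\chi_\ell\triangleq-1-\gamma+a_\ell$, where $\gamma$ is Euler's constant \cite{LM}. Theorems 1 and 2 of \cite{KK} read
\begin{equation}
\label{eq:KK}
\max\Bigl\{\chi_2,\ \chi_3-\log\Bigl(1+\frac{\eps_1^2}{\eps_3^2}\Bigr)\Bigr\}
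\le\chi\le
\min\bigl\{\chi_2+a_1+1-\gamma,\ \max\{\chi_2,\chi_3\}\bigr\}.
\end{equation}

Products and quotients of vectors are componentwise. It is convenient to measure entropy relative to the scale-invariant measure $dy/(\pi|y|^2)$, that is, to use
\[
\hh(Y^n|\cdot)\triangleq h(Y^n|\cdot)-\sum_{k=1}^n\E\log\bigl(\pi|Y_k|^2\bigr).
\]
Like $h$, this quantity obeys the chain rule, is reduced by conditioning, and gives mutual information as a difference. It does not change when $Y^n$ is multiplied by a vector with nonzero entries that is determined by the conditioning. Polar coordinates give (cf.\ \cite[Lemmas 6.15 and 6.16]{LM})
\begin{equation}
\label{eq:polar}
\hh(Y|\cdot)\le h\bigl(\log|Y|^2\bigm|\cdot\bigr),
\end{equation}
with equality if the phase is uniform and independent of everything else. If $G$ is standard Gaussian, then $\log|G|^2$ has mean $-\gamma$, variance $\pi^2/6$, and entropy $1+\gamma$. A Gaussian vector whose covariance matrix $\Sigma$ has unit diagonal therefore satisfies
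\begin{equation}
\label{eq:gauss}
\hh(G^n)=n(1+\gamma)+\log\det\Sigma .
\end{equation}

\section{Main Results}
\label{sec:results}
Both of our bounds involve the strictly convex function
\[
\Lambda(s)\triangleq(1-s)\chi_1+s\chi_3+s\log s,\qquad0\le s\le1,
\]
which is minimized at
\[
s_*\triangleq\min\Bigl\{1,\frac{\eps_3^2}{e\,\eps_1^2}\Bigr\}.
\]

\begin{theorem}[Upper bound]
\label{thm:upper}
Let $0<s\le1$.
\begin{enumerate}
\item[(a)] For all spectra, $\chi\le\Lambda(s)+2\bigl(\eps_3^{2s}/\eps_2^2\bigr)^{2/3}$.
\item[(b)] If $F_1$ has a density bounded by $\beta$, and if
\begin{equation}
\label{eq:cond}
2\Bigl(5+\log\frac{\beta}{\eps_1^2}\Bigr)\,\Theta(s)^2\,\eps_3^{2s}\le\eps_2^2,
\end{equation}
then $\chi\le\Lambda(s)$.
\item[(c)] If $\eps_3^2<\eps_2^2$, then $\chi\le\chi_2+(1-a_2/a_3)(a_1+1-\gamma)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:upper}.
\end{IEEEproof}

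\begin{theorem}[Lower bound]
\label{thm:lower}
For all spectra,
\[
\varliminf_{\SNR\to\infty}\bigl\{C(\SNR)-\log\log\SNR\bigr\}\ge\Lambda(s_*)=
\begin{cases}
\chi_1-\dfrac{\eps_3^2}{e\,\eps_1^2},&\eps_3^2\le e\,\eps_1^2,\\[2mm]
\chi_3,&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:lower}.
\end{IEEEproof}

The decode-and-forward term in \eqref{eq:KK} equals $\min_s\{\Lambda(s)+(1-s)\log(1-s)\}$, which is always strictly smaller than $\Lambda(s_*)$. Taking $s=s_*$ in Theorem~\ref{thm:upper} gives the following.

\begin{corollary}[Exact fading number]
\label{cor:exact}
If $F_1$ has a density bounded by $\beta$ and \eqref{eq:cond} holds at $s=s_*$, then
\[
C(\SNR)=\log\log\SNR+\Lambda(s_*)+o(1).
\]
Moreover, if $\eps_3\to0$ while $\eps_2$ and $\eps_1/\eps_3$ stay fixed, then $\chi-\Lambda(s_*)\to0$ uniformly over all spectra with these prediction errors.
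\end{corollary}

Condition \eqref{eq:cond} can be met for every $F_2$ and every ratio $\eps_1/\eps_3$. Let $F_3$ have the density $\binom{2m}{m}^{-1}(2\cos\pi\lambda)^{2m}$. Then $\eps_3^2=\binom{2m}{m}^{-1}$ and $\phi(z)=(1+z)^m$, so \eqref{eq:nakazi} gives
\[
\Theta(s)\le\sum_{i\ge0}\binom{m+i-1}{i}^{-s}.
\]
This sum is finite once $(m-1)s>1$, and it decreases in $m$. Give $F_1$ a density with two values $x$ and $2-x$, each on half of the band, with $x$ chosen to produce the desired ratio. The left-hand side of \eqref{eq:cond} is then $O(m)\binom{2m}{m}^{-s}$, so the condition holds for all large $m$. For $\eps_1=\eps_3$ this yields $\chi=\chi_3-1/e$. On the other hand, $\chi_1\ge\chi_3$ implies $\Lambda(s)\ge\chi_3-1/e$ for every $s$. We thus obtain the sharp form of \cite[Cor.~3]{KK}.

\begin{corollary}[Optimal gap]
\label{cor:gap}
If $\eps_1^2\le\eps_3^2$, then
\[
0\le\max\{\chi_2,\chi_3\}-\chi\le\frac1e .
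\]
For every $F_2$ there are $F_1$ and $F_3$, with $\eps_1=\eps_3$, for which the gap equals $1/e$.
\end{corollary}

The next theorem settles the range left open in \cite{KK} whenever the direct link has a spectral density.

\begin{theorem}[Usefulness of the relay]
\label{thm:useful}
Assume that $F_2$ is absolutely continuous or that $\eps_1^2<\eps_2^2$. Then
\[
\chi>\chi_2\quad\Longleftrightarrow\quad\eps_3^2<\eps_2^2 .
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:useful}.
\end{IEEEproof}

Finally, let $\chi^-$ and $\chi^+$ be the infimum and the supremum of $\chi$ over all spectra with given prediction errors. These are the best possible bounds of the type \eqref{eq:KK}. By \eqref{eq:KK} and Corollary~\ref{cor:gap}, they are within $1/e$ of each other unless $\eps_3$ is the smallest of the three errors.

\begin{theorem}[Range of the fading number]
\label{thm:range}
Let $\eps_3^2<\eps_2^2$ and $\tau\triangleq a_2/a_3$. Then
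\begin{equation}
\label{eq:plus}
\chi^+\ge\min_{\tau\le s\le1}\Lambda(s).
\end{equation}
If also $\eps_3^2\le\eps_1^2$, then
\begin{align}
-\frac1e&\le\chi^--\max\{\chi_1,\chi_2\}\le3-\gamma,\label{eq:rangeminus}\\
-\frac1e&\le\chi^+-\Bigl(-1-\gamma+a_1+a_2-\frac{a_1a_2}{a_3}\Bigr)\le1-\gamma.\label{eq:rangeplus}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:range}.
\end{IEEEproof}

For $a_1=a_2=a$ and $a_3=2a$ we get $\chi^+-\chi^-\ge a/2-3$. This proves the next statement.

\begin{corollary}
No function of $(\eps_1,\eps_2,\eps_3)$ is within a bounded distance of $\chi$ for all spectra.
\end{corollary}

Theorem~\ref{thm:range} also shows how far the second part of Corollary~\ref{cor:exact} extends. Let $a_3\to\infty$ with $a_1-a_3$ and $\tau<1$ fixed. Theorem~\ref{thm:upper}(a), applied to each $s>\tau$, shows that \eqref{eq:plus} is tight up to $o(1)$. Hence $\Lambda(s_*)$ is the asymptotic fading number for all spectra if and only if $\tau\le s_*$.

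\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}
At high SNR the receiver hears essentially only the louder terminal. To benefit from link 3, the transmitter must stay below the relay, and this restricts what the relay can learn. We therefore evaluate both cuts for the same code, keeping track of who is louder at each time. As in half-duplex relaying \cite{Kra}, this schedule may itself carry information. We show that the information is paid for by a loss in the predictability of $\{H_{3,k}\}$.

\subsection{Normalization and passage to the limit}
Let $L=\log\SNR$. By \eqref{eq:KK}, $\chi$ is finite. By Fano's inequality there is a sequence of SNRs and codes, with $L\to\infty$ and $n\to\infty$, such that
\begin{equation}
\label{eq:fano}
\tfrac1nI(M;Y^n)\ge\log L+\chi-o(1).
\end{equation}
All limits in this section are taken along this sequence, and we pass to subsequences freely. Put $\tilde Y_k=H_{2,k}X_k+Z_k$ and
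\begin{align*}
U_k&=\log(1+|X_k|^2),&V_k&=\log(1+|X_{r,k}|^2),&W_k&=\log(1+|X_k|^2+|X_{r,k}|^2),\\
G_{1,k}&=Y_{r,k}\,e^{-U_k/2},&G_{2,k}&=\tilde Y_k\,e^{-U_k/2},&G_k&=Y_k\,e^{-W_k/2}.
\end{align*}
Given $M$, the vector $G_1^n$ is Gaussian with unit variances, and each component has variance at least $\eps_1^2$ given the earlier ones. The pair $\cF=(M,Y_r^n)$ determines both input sequences and is independent of the processes $H_2$, $H_3$, and $Z$. Given $\cF$, the vector $G_2^n$ therefore has the same two properties with $\eps_2^2$, and $G^n$ is Gaussian with unit variances.

Let $T_k=\log|Y_{r,k}|^2$ and define the schedule
\[
S_k=1\bigl\{\max\{T_k,0\}>V_k-\sqrt L\bigr\},\qquad\cS=\{k:S_k=1\}.
\]
Note that $S_k$ is a function of $Y_r^k$. Let $\kappa$ be uniform on $\{1,\dots,n\}$ and independent of everything else. The laws of $T_k-U_k$ and $\log|Y_k|^2-W_k$ are fixed, so we may assume that
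\[
\Bigl(\frac{U_\kappa}{L},\frac{T_\kappa}{L},\frac{V_\kappa}{L},\frac{\log|Y_\kappa|^2}{L},S_\kappa\Bigr)\longrightarrow(u,u,v,w,S)
\]
in law, where $u,v\in[0,1]$ and $w=\max\{u,v\}$. We may also assume that
\[
p_n\triangleq\Pr(S_\kappa=1)\to p,\qquad\eta_n\triangleq\tfrac1nH(S^n)\to\eta .
\]
If $k$ and $k+t$ are consecutive elements of $\cS$, we call $\{k,\dots,k+t-1\}$ a \emph{gap} of length $t$. We may assume that, for each $t$, the expected number of such gaps divided by $n$ tends to a limit $\nu_t$. At most $n/t_0$ gaps are longer than $t_0$, so $\sum_t\nu_t=p$.

We shall use the upper semicontinuity of entropy. If $(\alpha_i,\omega_i)\to(\alpha,\omega)$ in law and the real variables $\alpha_i$ have bounded second moments, then
\begin{equation}
\label{eq:usc}
\varlimsup h(\alpha_i|\omega_i)\le h(\alpha|\omega).
\end{equation}
Here the right-hand side is $-\infty$ unless $\alpha$ has a conditional density. Indeed, $h(\alpha|\omega)=\log2+\E|\alpha|-D(P_{\alpha,\omega}\|P_0\times P_\omega)$, where $P_0$ has density $e^{-|x|}/2$. The first moments converge, and relative entropy is jointly lower semicontinuous.

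\subsection{The cut around the transmitter}
We start from
\begin{equation}
\label{eq:three}
I(M;Y^n)\le I(M;Y_r^n)+I(M;\tilde Y_{\cS}|Y_r^n)+I(M;Y^n|\tilde Y_{\cS},Y_r^n).
\end{equation}

\emph{First term.} By \eqref{eq:polar} and \eqref{eq:gauss},
\[
I(M;Y_r^n)=\hh(Y_r^n)-\hh(G_1^n|M)\le n\chi_1+\sum_kh(T_k|Y_r^{k-1}).
\]
Since $Y_r^{k-1}$ determines $V_k$ and $S^{k-1}$, the $k$th summand is at most $h(T_k|V_k)$, and also at most $H(S_k|S^{k-1})+h(T_k|V_k,S_k)$. Averaging over $k$ and using \eqref{eq:usc} gives
\begin{equation}
\label{eq:first}
\varlimsup\bigl\{\tfrac1nI(M;Y_r^n)-\log L\bigr\}\le\chi_1+\min\{h(u|v),\ \eta+h(u|v,S)\}.
\end{equation}

\emph{Second term.} Let $R_k=\log|\tilde Y_k/Y_{r,k}|^2=\log|G_{2,k}|^2-\log|G_{1,k}|^2$. Dividing $\tilde Y_k$ by $Y_{r,k}$ and using \eqref{eq:polar}, we get $\hh(\tilde Y_{\cS}|Y_r^n)\le np_n\,h(R_\kappa|S_\kappa=1)$. By \eqref{eq:gauss}, $\hh(\tilde Y_{\cS}|\cF)\ge np_n(1+\gamma-a_2)$. Thus
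\begin{equation}
\label{eq:second}
\varlimsup\tfrac1nI(M;\tilde Y_{\cS}|Y_r^n)\le pa_2+g,\qquad
g\triangleq\varlimsup p_n\bigl(h(R_\kappa|S_\kappa=1)-1-\gamma\bigr).
\end{equation}
The variable $R_\kappa$ is standard logistic, with entropy $2$ and second moment $\pi^2/3$. Conditioning on $(\cF,\kappa)$ shows that $h(R_\kappa|S_\kappa=0)\ge1+\gamma$. Since $h(R_\kappa|S_\kappa)\le2$, it follows that
\begin{equation}
\label{eq:g0}
g\le1-\gamma .
\end{equation}

\emph{Third term.} Let $D_k=\tilde Y_k/X_{r,k}$ for $k\notin\cS$, and $D_k=0$ for $k\in\cS$. Given $(\tilde Y_{\cS},Y_r^n)$, the output $Y^n$ is a function of $H_3^n+D^n$. Since $H_3^n$ is independent of $(\cF,\tilde Y^n)$, the third term is at most $h(H_3^n+D^n)-h(H_3^n)$.

For $k\notin\cS$ and large $L$ we have $|X_{r,k}|^2\ge\frac12e^{V_k}\ge\frac12e^{\sqrt L}\max\{1,|Y_{r,k}|^2\}$. As $\Pr(|G_{1,k}|^{-2}>x)\le1/x$, this gives
\[
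\E|D_k|^2\le2e^{-\sqrt L}\,\E\min\bigl\{1+\SNR,\ |G_{1,k}|^{-2}\bigr\}\le2e^{-\sqrt L}(L+2).
\]
For positive semidefinite $\Sigma$ and $\delta>0$ we have $\log\det(\K_3+\Sigma)\le\log\det(\K_3+\delta\Id)+\operatorname{tr}\Sigma/\delta$. By the Gaussian maximum-entropy bound, the third term is therefore at most
\[
\log\det(\K_3+\delta\Id)-\log\det\K_3+2ne^{-\sqrt L}(L+2)/\delta .
\]
Since $\delta$ is arbitrary, \eqref{eq:szego} shows that the third term is $o(n)$.

Collecting the three terms, we obtain
\begin{equation}
\label{eq:cut1}
\chi\le\chi_1+\min\{h(u|v),\ \eta+h(u|v,S)\}+pa_2+g .
\end{equation}
In particular $h(u|v)>-\infty$, so $u$ has a conditional density given $v$. Consequently
\begin{equation}
\label{eq:noties}
\Pr(u=v)=\Pr(u=0)=0,\qquad S=1\{u>v\}\ \text{almost surely.}
\end{equation}

\subsection{The cut around the receiver}
Let $\Sigma$ now be the covariance matrix of $G^n$ given $\cF$. By \eqref{eq:gauss},
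\[
I(M;Y^n)\le I(\cF;Y^n)=\hh(Y^n)-n(1+\gamma)-\E\log\det\Sigma .
\]
The entropy $\hh(Y^n)$ is at most $\sum_k\hh(Y_k)$, and also at most $H(S^n)+\sum_k\hh(Y_k|S_k)$. By \eqref{eq:polar}, \eqref{eq:usc}, and $h(w)\le0$,
\[
\varlimsup\bigl\{\tfrac1n\hh(Y^n)-\log L\bigr\}\le\min\{0,\ \eta+h(w|S)\}.
\]

To bound the determinant, write $G_k=d_{0,k}Z_k+d_{2,k}H_{2,k}+d_{3,k}H_{3,k}$. The coefficients form a unit vector determined by $\cF$. Put $m_k=|d_{2,k}|$ if $S_k=1$, and $m_k=|d_{3,k}|$ otherwise. By \eqref{eq:noties}, $m_\kappa\to1$ in probability.

Fix $t_0$ and a value of $\cF$. Partition $\{1,\dots,n\}$ into blocks, namely the gaps of length at most $t_0$ and singletons. Apply the chain rule over the blocks, and condition each block on all fading and noise samples that precede it. This bounds $\log\det\Sigma$ from below by the sum of the log-determinants of the conditional covariance matrices of the blocks.

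For each block length, such a log-determinant is a fixed continuous function of the coefficients. These range over a compact set, so the function is bounded and uniformly continuous. When all $m_k$ in the block equal one, its value is $-a_2$ for a singleton in $\cS$ and $-a_3$ for a singleton outside $\cS$. For a gap of length $t$ it is
\[
-a_2+\log\det\operatorname{Cov}\bigl(H_{3,1},\dots,H_{3,t-1}\bigm|H_{3,k},\,k<0\bigr)=-a_2-(t-1)a_3+\log A_t .
\]
The equality holds because adjoining $H_{3,0}$ multiplies the determinant by $\eps_3^2/A_t$ and results in $\eps_3^{2t}$.

For each $\delta>0$, the expected number of blocks that contain an index with $m_k<1-\delta$ is $o(n)$. Hence
\[
\varliminf\tfrac1n\E\log\det\Sigma\ge-pa_2-(1-p)a_3+\sum_{t\le t_0}\nu_t\log A_t .
\]
Letting $t_0\to\infty$ gives
\begin{equation}
\label{eq:cut2}
\chi\le\chi_3+\min\{0,\ \eta+h(w|S)\}-p(a_3-a_2)-\sum_t\nu_t\log A_t .
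\end{equation}
In particular, the last sum is finite.

\subsection{Bounds on $\eta$ and $g$}
Bounding $\eta$ by the binary entropy of $p$ gives the first inequality in
\begin{equation}
\label{eq:crude}
\eta\le p\log\frac ep,\qquad g\le\frac p2\log\frac ep .
\end{equation}
The second follows from $\E[R_\kappa^2|S_\kappa=1]\le\pi^2/(3p_n)$, the maximum-entropy bound under a second-moment constraint, and $\frac23\pi^3e^{-1-2\gamma}<e$.

Part (b) needs two finer bounds. The first is that, for every positive probability mass function $\mu$ on $\{1,2,\dots\}$,
\begin{equation}
\label{eq:renewal}
\eta\le\sum_t\nu_t\log\frac1{\mu_t}.
\end{equation}
To see this, let $\mu_t'=(1-\delta)\mu_t+\delta/(t(t+1))$, and let $t_1,t_2,\dots$ be the successive differences of the set $\{0\}\cup\cS\cup\{n+1\}$. The products $\prod_j\mu'_{t_j}$ sum to at most one over all $\cS$, so $H(S^n)\le\E\sum_j\log(1/\mu'_{t_j})$. The first and last differences contribute $O(\log n)$. The gaps longer than $t_0$ contribute at most $n\sup_{t>t_0}t^{-1}\log(t(t+1)/\delta)$. Divide by $n$, and let $n\to\infty$, $t_0\to\infty$, and $\delta\downarrow0$ in this order.

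The second is that, if $F_1$ has a density bounded by $\beta$ and $b\triangleq5+\log(\beta/\eps_1^2)$, then
\begin{equation}
\label{eq:gfine}
g\le p\log(2e^{-\gamma}b)+\eta .
\end{equation}
Suppose that a function $f\ge0$ satisfies $\E\exp\sum_{k\in\mathcal A}f(G_{1,k})\le c^{|\mathcal A|}$ for every fixed set $\mathcal A$. The Donsker--Varadhan inequality and $I(\cS;G_1^n)\le H(S^n)$ then give
\[
\tfrac1n\E\sum_{k\in\cS}f(G_{1,k})\le\eta_n+p_n\log c .
\]
We apply this to two functions, in both cases checking the hypothesis conditionally on $M$.
\begin{itemize}
\item For $f(z)=\log^+(1/|z|)$ we may take $c=3/\eps_1$. This follows by successive conditioning, since $\E|z_0+\sigma G|^{-1}\le\sqrt\pi/\sigma$ for standard Gaussian $G$ and every $z_0$.
\item For $f(z)=|z|^2/(2\beta)$ we may take $c=2$. Indeed $\beta\ge1$, so the conditional covariance matrix of $G_1^n$ is at most $\beta\Id$.
\end{itemize}
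Now $|\log|z|^2|\le2\log^+(1/|z|)+\log(2\beta)+|z|^2/(2\beta)$. Moreover $G_{2,k}$ is independent of $S_k$, and $\E|\log|G_{2,k}|^2|\le(\pi^2/6+\gamma^2)^{1/2}<1.41$. Therefore
\[
\E\bigl[|R_\kappa|\bigm|S_\kappa=1\bigr]\le1.41+\log\frac{36\beta}{\eps_1^2}+\frac{3\eta_n}{p_n}\le b+\frac{3\eta_n}{p_n}.
\]
Every real variable $R$ satisfies $h(R)\le\log(2e\,\E|R|)$. Hence $g\le p\log(2e^{-\gamma}b)+3\eta/b$, which implies \eqref{eq:gfine}.

\subsection{Combining the cuts}
Given $S=1$, the variables $u$ and $w$ lie in $[0,1]$, so their conditional entropies are nonpositive. Given $S=0$, we have $u\in[0,v]$ and $w=v$. Comparing the law of $v$ with the density $s^{-1}v^{1/s-1}$ on $[0,1]$ gives
\[
(1-s)\,h(u|v,S=0)+s\,h(w|S=0)\le(1-s)\,\E[\log v|S=0]+s\,h(v|S=0)\le s\log s .
\]
Add \eqref{eq:cut1} and \eqref{eq:cut2} with the weights $1-s$ and $s$, and use $-s\log s\le1/e$. This yields
\begin{equation}
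\label{eq:master}
\chi\le\Lambda(s)+\eta+(1-s)g+p\Bigl(\frac1e+a_2-sa_3\Bigr)-s\sum_t\nu_t\log A_t .
\end{equation}

For part (a), drop the last sum and use \eqref{eq:crude}. With $x=\exp\bigl(\frac23(\frac1e+a_2-sa_3)\bigr)$ we obtain
\[
\chi-\Lambda(s)\le\tfrac32\,p\log\frac{ex}p\le\tfrac32\,x\le2\bigl(\eps_3^{2s}/\eps_2^2\bigr)^{2/3}.
\]

For part (b), take $\mu_t=A_t^{-s/2}/\Theta(s)$ in \eqref{eq:renewal}, so that $2\eta\le s\sum_t\nu_t\log A_t+2p\log\Theta(s)$. By \eqref{eq:gfine} and $1/e<\gamma$, the bound \eqref{eq:master} becomes
\[
\chi-\Lambda(s)\le p\bigl(\log(2b)+2\log\Theta(s)+a_2-sa_3\bigr).
\]
The right-hand side is nonpositive under \eqref{eq:cond}.

For part (c), bound the minima in \eqref{eq:cut1} and \eqref{eq:cut2} by zero, drop the sum in \eqref{eq:cut2}, and use \eqref{eq:g0}. Adding the two bounds with the weights $1-a_2/a_3$ and $a_2/a_3$ cancels $p$ and gives the claim. \hfill$\blacksquare$

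\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}
We prove a more general bound, which also serves for Theorems~\ref{thm:useful} and \ref{thm:range}. In it the relay is silent for part of the time. It then decodes the input up to a factor $\Xi$, and it later forwards a description $J$ of what it has learned about $\Xi$.

Call a pair $(\Delta,\Gamma)$ \emph{admissible} if, for arbitrarily large $N$, there exist
\begin{itemize}
\item a set $\cP\subseteq\{1,\dots,N\}$,
\item a random vector $\Xi$ indexed by $\cP$ and independent of the fading, whose entries are bounded and bounded away from zero, and
\item a measurable function $j$ with finitely many values,
\end{itemize}
such that $J=j(\Xi H_{1,\cP})$ satisfies
\begin{equation}
\label{eq:adm}
h(\Xi H_{2,\cP})-h(\Xi H_{1,\cP})+I(\Xi;J|\Xi H_{2,\cP})\ge N\Delta,\qquad H(J|\Xi)\le N\Gamma .
\end{equation}
Since $H_{1,k}$ and $H_{2,k}$ have the same law, $h$ may be replaced by $\hh$ here.

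\begin{proposition}
\label{prop:ach}
Let $(\Delta,\Gamma)$ be admissible, $0\le q\le1$, and $0<s\le1$. Then $\varliminf\{C(\SNR)-\log\log\SNR\}$ is at least
\[
\min\bigl\{(1-q)(\chi_2+\Delta)+q(\chi_1-s),\ \ (1-q)(\chi_2-\Gamma)+q(\chi_3+1-s+\log s)\bigr\}.
\]
\end{proposition}

The pair $(0,0)$ is admissible with $\cP=\emptyset$. Theorem~\ref{thm:lower} is the case $q=1$, $s=s_*$. We now prove the proposition, assuming by continuity that $0<q<1$.

\subsection{Reduction to a memoryless channel}
\begin{lemma}
\label{lem:inter}
Consider the memoryless relay channel in which a letter consists of $N$ consecutive channel uses and the fading is drawn afresh for each letter. Its capacity per letter is at most $N\,C(\SNR)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:inter}.
\end{IEEEproof}

For a memoryless relay channel, Cover and El Gamal \cite[Th.~7]{CEG} showed that the rate
\begin{equation}
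\label{eq:CEG}
\min\bigl\{I(U;Y_r|X_r,V)+I(X;Y,\hat Y|X_r,U),\ \ I(X,X_r;Y)-I(\hat Y;Y_r|X,X_r,U,Y)\bigr\}
\end{equation}
is achievable for every law $p(v)p(u|v)p(x|u)p(x_r|v)p(y,y_r|x,x_r)p(\hat y|x_r,y_r,u)$ that satisfies
\begin{equation}
\label{eq:CEGc}
I(\hat Y;Y_r|Y,X_r,U)\le I(X_r;Y|V).
\end{equation}
The result is stated for finite alphabets. Below, the inputs are compactly supported, the channel densities are Gaussian and continuous in the inputs, $\hat Y$ takes finitely many values, and \eqref{eq:CEGc} is strict. The usual quantization, first of the inputs and then of the outputs \cite[Sec.~3.4]{EK}, therefore applies. The auxiliary variables $U$ and $V$ are unrelated to the levels of Section~\ref{sec:upper}.

\subsection{Choice of the inputs}
Call $B$ \emph{log-uniform} on an interval if it is circularly symmetric and $\log|B|^2$ is uniform on that interval. Such inputs go back to \cite{LM}. In \cite{KK} the transmitter and the relay use two fixed disjoint intervals. We let the boundary between their intervals vary, so that it carries information.

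A letter consists of a \emph{listening part} of $N$ channel uses, with $N$ as in \eqref{eq:adm}, and a \emph{forwarding part} of $N'=\lceil qN/(1-q)\rceil$ channel uses. Signals of the forwarding part carry a prime. Again $L=\log\SNR$.

In the listening part the relay sends zero. Let $B_1,\dots,B_N$ be i.i.d.\ log-uniform on $[\sqrt L,L-\sqrt L]$ and independent of $\Xi$. The transmitter sends $X_k=B_k\Xi_k$ for $k\in\cP$, and $X_k=B_k$ otherwise.

The inputs of the forwarding part are independent of $(B,\Xi)$. Fix an integer $Q\ge2$, and let $V=(V_1,\dots,V_{N'})$ be i.i.d.\ on $\{1,\dots,Q-1\}$ with $\Pr(V_k=v)$ proportional to $v^{1/s-1}$. Given $V$, the inputs are independent, with
\[
X_k'\ \text{log-uniform on }\Bigl[\sqrt L,\ \frac{LV_k}Q-\sqrt L\Bigr],\qquad
X_{r,k}'\ \text{log-uniform on }\Bigl[\frac{LV_k}Q,\ \frac{L(V_k+1)}Q-\sqrt L\Bigr].
\]
The power constraints hold for large $L$. In \eqref{eq:CEG} we take this $V$, together with $U=(V,B_{\cP},X')$ and $\hat Y=j(Y_{r,\cP}/B_{\cP})$.

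\subsection{Evaluation of the rate}
Let $L\to\infty$ with everything else fixed. Each output vector has the form $BG+D$. Here $B$ is the dominant log-uniform input, $G$ is the fading (times $\Xi$ on $\cP$), and $D$ has conditional power $O(e^{-\sqrt L})$ relative to $B$. Given $V$, the vector $B$ is independent of $(G,D)$. We use two consequences.

First, conditioning on $(G,D)$ gives $\hh(BG+D|V)\ge\hh(B|V)-o(1)$, because $\E\log|B_kG_k+D_k|^2-\E\log|B_kG_k|^2\to0$.

Second, given all inputs, $G+D/B$ is Gaussian, and its covariance matrix converges uniformly to that of $G$. The latter lies in a compact set of positive definite matrices. All densities involved are thus bounded above and below by multiples of fixed Gaussian densities. By dominated convergence, entropies and mutual informations conditioned on $B$ tend to their values for $D=0$. This includes those that involve $\hat Y$, since the laws converge in total variation.

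Up to $o(1)$ terms, we therefore have
\begin{align}
I(B_{\cP};Y_{r,\cP})&\ge|\cP|\log L-\hh(\Xi H_{1,\cP}),\label{eq:e1}\\
I(\Xi;Y_{\cP},\hat Y|B_{\cP})&\ge\hh(\Xi H_{2,\cP})-\hh(H_{2,\cP})+I(\Xi;J|\Xi H_{2,\cP}),\label{eq:e2}\\
I(X_{\cP^c};Y_{\cP^c}|X_{\cP},Y_{\cP})&\ge(N-|\cP|)\log L-\hh(H_2^N)+\hh(H_{2,\cP}),\label{eq:e3}\\
I(X';Y_r'|V)&\ge N'\bigl(\log L+\E\log(V_1/Q)\bigr)-\hh(H_1^{N'}),\label{eq:e4}\\
I(X^N;Y^N)&\ge N\log L-\hh(H_2^N),\label{eq:e5}\\
I(X_r';Y'|V)&\ge N'\log(L/Q)-\hh(H_3^{N'}).\label{eq:e6}
\end{align}
Furthermore $I(V;Y')\to N'H(V_1)$, because $V_k=\lfloor Q\log|Y_k'|^2/L\rfloor$ with probability tending to one.

The left-hand side of \eqref{eq:CEGc} is bounded, and by \eqref{eq:e6} the right-hand side tends to infinity. So the constraint holds for large $L$.

The inputs of the two parts are independent. By the chain rule, $I(U;Y_r|X_r,V)$ is thus at least the sum of \eqref{eq:e1} and \eqref{eq:e4}, and $I(X;Y,\hat Y|X_r,U)$ is at least the sum of \eqref{eq:e2} and \eqref{eq:e3}. The first entry of \eqref{eq:CEG} is consequently at least
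\[
(N+N')\log L-\hh(H_2^N)+N\Delta-\hh(H_1^{N'})+N'\,\E\log(V_1/Q)-o(1).
\]
Likewise $I(X,X_r;Y)$ is at least the sum of \eqref{eq:e5}, \eqref{eq:e6}, and $I(V;Y')$. The term subtracted from it is at most $H(\hat Y|\Xi,B_{\cP})\le N\Gamma+o(1)$. The second entry is therefore at least
\[
(N+N')\log L-\hh(H_2^N)-N\Gamma-\hh(H_3^{N'})+N'\bigl(H(V_1)-\log Q\bigr)-o(1).
\]

Divide by $N+N'$ and apply Lemma~\ref{lem:inter}. As $Q\to\infty$, Riemann sums for the density $s^{-1}v^{1/s-1}$ give $\E\log(V_1/Q)\to-s$ and $H(V_1)-\log Q\to1-s+\log s$. As $N\to\infty$, \eqref{eq:szego} and \eqref{eq:gauss} give $-\hh(H_\ell^N)/N\to\chi_\ell$. This proves Proposition~\ref{prop:ach}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:useful}}
\label{sec:useful}
If $\eps_2^2\le\eps_3^2$, then $\chi=\chi_2$ by \eqref{eq:KK}. Assume from now on that $a_3>a_2$. Proposition~\ref{prop:ach} with $s=1$, together with $a_1\ge0$, gives
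\[
\chi-\chi_2\ge\min\bigl\{(1-q)\Delta-q(1+a_2),\ \ q(a_3-a_2)-(1-q)\Gamma\bigr\}.
\]
Both entries are positive if $\Gamma/(a_3-a_2)<q/(1-q)<\Delta/(1+a_2)$. It thus suffices to find an admissible pair with
\begin{equation}
\label{eq:goal}
\Delta>c\,\Gamma,\qquad c\triangleq\frac{1+a_2}{a_3-a_2}.
\end{equation}

If $\eps_1^2<\eps_2^2$, take $\cP=\{1,\dots,N\}$ and let $\Xi$ and $J$ be constant. By \eqref{eq:szego}, the pair $(\Delta,0)$ is admissible for $0<\Delta<a_1-a_2$, and we are done.

Now let $F_2$ be absolutely continuous. On a sparse set of times the receiver gains almost nothing from the memory of its fading, so there the relay's channel is essentially as good as the receiver's. The following lemma exploits two equally good observations. The two entropies behind it, $H(J|\xi)$ and $H(J|\xi\bG_2)$, are compared from the converse side in \cite{WOX,LO}.

\begin{lemma}
\label{lem:erase}
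For every $c>0$ there exist an integer $m$, a random vector $\xi\in\{1,2\}^m$, and a function $j_0$ with finitely many values such that
\[
I(\xi;J_0|\xi\bG_2)>c\,H(J_0|\xi),\qquad J_0=j_0(\xi\bG_1).
\]
Here $\bG_1$ and $\bG_2$ are standard Gaussian vectors, and $\xi,\bG_1,\bG_2$ are independent.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:erase}.
\end{IEEEproof}

For integers $d$ and $r$, let $N=rmd$ and $\cP=\{d,2d,\dots,rmd\}$. Let $\Xi$ consist of $r$ independent copies of $\xi$, and obtain $J=(J_1,\dots,J_r)$ by applying $j_0$ to each of the $r$ blocks of $\Xi H_{1,\cP}$. We identify $\xi$ with the first copy and write $\bH_\ell=(H_{\ell,d},\dots,H_{\ell,md})$. Let $\sigma_d^2$ be the variance of $H_{2,d}$ given $H_{2,0},H_{2,-1},\dots$. A regular process with an absolutely continuous spectrum is purely nondeterministic \cite{Doob}, so $\sigma_d^2\to1$.

Subadditivity and stationarity give $h(\Xi H_{1,\cP})\le r\,h(\xi\bH_1)$ and $H(J|\Xi)\le r\,H(J_1|\xi)$. Also,
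\begin{align*}
h(\Xi H_{2,\cP})+I(\Xi;J|\Xi H_{2,\cP})
&=h(\Xi H_{2,\cP}|\Xi)+I(\Xi;\Xi H_{2,\cP},J)\\
&\ge r\bigl(h(\xi\bG_2|\xi)+m\log\sigma_d^2+I(\xi;\xi\bH_2,J_1)\bigr).
\end{align*}
Here we used $h(H_{2,\cP})\ge rm\log(\pi e\sigma_d^2)$ and the independence of the blocks of $\Xi$. Since $r$ is arbitrary, the pair defined by
\begin{align*}
md\,\Delta&=h(\xi\bG_2|\xi)+m\log\sigma_d^2+I(\xi;\xi\bH_2,J_1)-h(\xi\bH_1),\\
md\,\Gamma&=H(J_1|\xi)
\end{align*}
is admissible.

By Wiener's lemma, the covariance matrices of $\bH_1$ and $\bH_2$ tend to the identity along a sequence $d\to\infty$. Along it, dominated convergence and $h(\xi\bG_1)=h(\xi\bG_2)$ give
\[
md\,\Delta\to I(\xi;J_0|\xi\bG_2),\qquad md\,\Gamma\to H(J_0|\xi).
\]
By Lemma~\ref{lem:erase}, \eqref{eq:goal} holds for some $d$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:range}}
\label{sec:range}
The lower bound in \eqref{eq:rangeminus} follows from Theorem~\ref{thm:lower} and $\chi\ge\chi_2$. The expression in parentheses in \eqref{eq:rangeplus} equals
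\begin{equation}
\label{eq:ident}
\chi_2+(1-\tau)a_1=(1-\tau)\chi_1+\tau\chi_3 .
\end{equation}
Hence the upper bound in \eqref{eq:rangeplus} follows from Theorem~\ref{thm:upper}(c). The lower bound follows from \eqref{eq:plus}, since $\chi_3\ge\chi_1$ and $s\log s\ge-1/e$. Two claims remain.

\subsection{Upper bound on $\chi^-$}
For $\ell=1,2$ let $\{H_{\ell,k}\}$ be Gauss--Markov with correlation coefficient $\varrho_\ell=(1-\eps_\ell^2)^{1/2}$, and let $F_3$ be arbitrary. We use the notation of Section~\ref{sec:upper} and put $\Omega_k=\tilde Y_k/Y_{r,k}$. Given $Y_r^n$, the output $Y^n$ is $\tilde Y^n$ plus independent noise. Thus
\begin{equation}
\label{eq:GM}
I(M;Y^n|Y_r^n)\le I(M;\tilde Y^n|Y_r^n)\le n\chi_2+\hh(\Omega^n)\le n\chi_2+2+\sum_{k=2}^n\hh(\Omega_k/\Omega_{k-1}).
\end{equation}
Let $\kappa$ now be uniform on $\{2,\dots,n\}$. By \eqref{eq:noties}, both $|X_\kappa|$ and $|X_{\kappa-1}|$ tend to infinity in probability. So $\Omega_\kappa/\Omega_{\kappa-1}$ converges in law to
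\[
\Omega=\frac{H_{1,0}}{H_{1,1}}\cdot\frac{H_{2,1}}{H_{2,0}}=(\varrho_1+\eps_1C_1)(\varrho_2+\eps_2C_2),
\]
where $C_1$ and $C_2$ are independent with density $\pi^{-1}(1+|z|^2)^{-2}$. The proof of \eqref{eq:usc} applies to $\hh$ as well, with $P_0$ for the logarithm of the squared modulus and the uniform law for the phase. The sum in \eqref{eq:GM} is therefore at most $n\,\hh(\Omega)+o(n)$.

Let $\delta=\max\{\eps_1,\eps_2\}$, and compare the law of $\Omega$ with that of $\varrho_1\varrho_2+\delta C_1$. Since $\E\log|\Omega|^2=0$,
\[
\hh(\Omega)\le\log\delta^2+2\,\E\log\Bigl(1+\frac{|\Omega-\varrho_1\varrho_2|^2}{\delta^2}\Bigr)
\le\log\delta^2+2\,\E\log\bigl((1+|C_1|^2)(1+|C_2|^2)\bigr)=\log\delta^2+4 .
\]
The second step is Jensen's inequality over the independent uniform phases of $C_1$ and $C_2$. Together with \eqref{eq:fano} and \eqref{eq:first}, this gives
\[
\chi\le\chi_1+\chi_2+4-\min\{a_1,a_2\}=\max\{\chi_1,\chi_2\}+3-\gamma .
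\]

\subsection{Lower bound on $\chi^+$}
Fix $F_1$ and $F_3$. We first show that, for every $\Delta<a_1$, some $F_2$ with prediction error $\eps_2^2$ makes $(\Delta,0)$ admissible. We give $F_2$ a narrow and deep notch, which acts like the spectral null of a nonregular process \cite{L05}. The receiver can then resolve perturbations of the input that are too small to disturb the relay.

Let the density of $F_2$ equal $\omega\le1$ on an interval of length $\delta$, and $(1-\delta\omega)/(1-\delta)$ elsewhere. Choose $\omega$ so that the prediction error is $\eps_2^2$. The second value is at least one, so $\delta\log(1/\omega)\ge a_2$. Hence
\begin{equation}
\label{eq:notch}
\int\log\Bigl(1+\frac c{F_2'(\lambda)}\Bigr)d\lambda\ge a_2+\delta\log c,\qquad c>0 .
\end{equation}

Take $\cP=\{1,\dots,N\}$, a constant $J$, and $\Xi_k=1/(1+\theta\zeta_k)$. Here $0<\theta<1$, and the $\zeta_k$ are i.i.d.\ standard Gaussian conditioned on $|\zeta_k|^2\le1/\theta$. The mean-value property gives $\E\,\Xi_k=1$ and $\E\log|\Xi_k|^2=0$. We have
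\begin{equation}
\label{eq:diff}
h(\Xi H_2^N)-h(\Xi H_1^N)\ge I(\zeta;\Xi H_2^N)+\log\det\K_2-\log\det\bigl(\K_1+\operatorname{Var}(\Xi_1)\Id\bigr),
\end{equation}
because the last matrix is the covariance matrix of $\Xi H_1^N$.

Write $\mathbf Y=\Xi H_2^N$ and
\[
\psi(\mathbf z,\mathbf y)=\exp\bigl(-\theta\,\|\K_2^{-1/2}\operatorname{diag}(\mathbf y)(\mathbf 1+\theta\mathbf z)\|^2\bigr).
\]
With $\zeta'$ an independent copy of $\zeta$, the Donsker--Varadhan inequality gives
\[
I(\zeta;\mathbf Y)\ge\E\log\psi(\zeta,\mathbf Y)-\E\log\E[\psi(\zeta',\mathbf Y)|\mathbf Y].
\]
The first term is $-\theta N$. The density of $\zeta'$ is at most $(1-e^{-1/\theta})^{-N}$ times the standard Gaussian density, so a Gaussian integral gives
\[
\E\,\psi(\zeta',\mathbf y)\le\frac{(1-e^{-1/\theta})^{-N}}{\det\bigl(\Id+\theta^3\operatorname{diag}(\mathbf y)^*\,\K_2^{-1}\operatorname{diag}(\mathbf y)\bigr)} .
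\]
Expanded in principal minors, this determinant is a polynomial in $|y_1|^2,\dots,|y_N|^2$ with nonnegative coefficients. Its logarithm is therefore convex in the variables $\log|y_k|^2$. Since $\E\log|Y_k|^2=-\gamma$, Jensen's inequality yields
\[
I(\zeta;\mathbf Y)\ge\log\det\bigl(\Id+\theta^3e^{-\gamma}\K_2^{-1}\bigr)-N\theta+N\log(1-e^{-1/\theta}).
\]
By \eqref{eq:szego} and \eqref{eq:notch}, the right-hand side of \eqref{eq:diff}, divided by $N$, has limit inferior at least
\[
\delta\log(\theta^3e^{-\gamma})-\theta+\log(1-e^{-1/\theta})-\int\log\bigl(F_1'(\lambda)+\operatorname{Var}(\Xi_1)\bigr)d\lambda .
\]
Choosing first $\theta$ and then $\delta$ small brings this arbitrarily close to $a_1$, as claimed.

We can now prove \eqref{eq:plus}. If $\tau\le s_*$, it is Theorem~\ref{thm:lower}. If $\tau>s_*$, apply Proposition~\ref{prop:ach} with $s=\tau$ and let $\Delta\uparrow a_1$. It shows that $\chi^+$ is at least the smaller coordinate of any convex combination of the two points
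\[
(\chi_2+a_1,\ \chi_2)\qquad\text{and}\qquad(\chi_1-\tau,\ \chi_3+1-\tau+\log\tau).
\]
The second coordinate minus the first is $-a_1\le0$ for the first point and $\Lambda'(\tau)>0$ for the second. So some combination has equal coordinates. Their common value is also their average with the weights $1-\tau$ and $\tau$. For the second point this average is $\Lambda(\tau)$, and by \eqref{eq:ident} it is at least $\Lambda(\tau)$ for the first. Hence $\chi^+\ge\Lambda(\tau)$. \hfill$\blacksquare$

\section{Conclusion}
\label{sec:concl}
When the fading into the relay is at least as predictable as the fading out of it, establishing cooperation costs at most $1/e$ nats, and sometimes exactly that much. When the direct link has a spectral density, the prediction errors decide whether the relay helps. They do not decide by how much, even to within a constant.

Two questions remain open. One is the value of the fading number for arbitrary spectra. The other is whether Theorem~\ref{thm:useful} holds when $F_2$ has a singular continuous part and $\eps_1^2\ge\eps_2^2$. In that case $\sigma_d^2$ does not tend to one, and our proof does not apply.

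\appendices

\section{Proof of Lemma~\ref{lem:inter}}
\label{app:inter}
Take a code for the memoryless channel with $n$ letters and $\mathsf M$ messages. After expurgation we may assume that its maximal error probability is at most $\delta$. Run $d$ copies of it over the actual channel, with copy $i$ occupying the letters $i,i+d,\dots,i+(n-1)d$. This respects causality at the relay.

The correlations between different letters of one copy have the form $r_\ell(jNd+t)$ with $1\le j<n$ and $|t|<N$. By Wiener's lemma they vanish along a sequence $d\to\infty$. The covariance matrix within a letter is nonsingular. The law of the fading seen by one copy therefore tends in total variation to the memoryless law. So for some arbitrarily large $d$, each copy errs with probability at most $2\delta$, whatever the messages are.

By Markov's inequality, more than $\sqrt\delta\,d$ copies err with probability at most $2\sqrt\delta$. By the Gilbert--Varshamov bound, there is an outer code of length $d$ over the message alphabet that corrects $\sqrt\delta\,d$ errors and has at least $2^{-d}\mathsf M^{(1-2\sqrt\delta)d}$ words. The resulting rate per channel use is at least
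\[
\frac{(1-2\sqrt\delta)\log\mathsf M-\log2}{nN}.
\]
Letting $n\to\infty$ and $\delta\downarrow0$ proves the lemma.

\section{Proof of Lemma~\ref{lem:erase}}
\label{app:erase}
We use threshold decoding \cite{Sha} at a rate equal to the mutual information, where the central limit theorem governs success \cite{Str}. The function $j_0$ outputs the decoded message or an erasure.

Consider the channel $x\mapsto xG$, with $G$ standard Gaussian and the input uniform on $\{1,2\}$. Let $\imath(x;y)$ be its information density, extended additively to vectors. It has finite variance and a mean $I_0>0$. Draw a codebook $\cC$ of $\mathsf M=\lceil e^{mI_0}\rceil$ words $\mathbf x(1),\dots,\mathbf x(\mathsf M)$ independently and uniformly from $\{1,2\}^m$. Let $M$ be a uniform message, $\xi=\mathbf x(M)$, and $\mathbf Y_\ell=\xi\bG_\ell$.

Say that word $i$ \emph{passes} if $\imath(\mathbf x(i);\mathbf Y_1)>\log\mathsf M+\sqrt m$. Set $J_0=i$ if $i$ is the only word that passes, and $J_0=0$ if there is no such $i$. A word that was not sent satisfies $\E\,e^{\imath(\mathbf x(i);\mathbf Y_1)}=1$. Hence some wrong word passes with probability at most $e^{-\sqrt m}$. The event $\mathcal E=\{J_0\notin\{0,M\}\}$ has at most this probability, and so
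\begin{equation}
\label{eq:small}
H(J_0|\xi,\cC)=H(J_0|M,\cC)\le\log3+e^{-\sqrt m}\log\mathsf M=O(1).
\end{equation}

We next bound $H(J_0|\mathbf Y_2,\cC)$ from below. The pair $(\imath(\xi;\mathbf Y_1),\imath(\xi;\mathbf Y_2))$ is a sum of $m$ i.i.d.\ vectors. Their covariance matrix is nonsingular, because given the input symbol the two coordinates are independent and nonconstant. By the central limit theorem, the probability of the event
\[
\imath(\xi;\mathbf Y_1)>\log\mathsf M+\sqrt m,\qquad\imath(\xi;\mathbf Y_2)\le\log\mathsf M-2\sqrt m
\]
tends to some $c_0>0$. Each of the following three events has probability tending to one.
\begin{itemize}
\item No wrong word passes.
\item $\mathsf M^{-1}\sum_ie^{\imath(\mathbf x(i);\mathbf Y_2)}\ge e^{-\sqrt m}$. The left-hand side is the likelihood ratio of the law of $\mathbf Y_2$ given $\cC$ to its unconditional law, so this fails with probability at most $e^{-\sqrt m}$.
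\item $\Pr(\mathcal E|\mathbf Y_2,\cC)\le e^{-\sqrt m/2}$. This follows from Markov's inequality.
\end{itemize}
On the intersection of all four events we have $J_0=M$, and the posterior probability of the true message given $(\mathbf Y_2,\cC)$ is at most $e^{-\sqrt m}$. For $i\ne0$,
\[
\Pr(J_0=i|\mathbf Y_2,\cC)\le\Pr(M=i|\mathbf Y_2,\cC)+\Pr(\mathcal E|\mathbf Y_2,\cC).
\]
On that intersection the realized value of $J_0$ thus has posterior probability at most $2e^{-\sqrt m/2}$. Consequently
\[
H(J_0|\mathbf Y_2,\cC)\ge\bigl(c_0/2-o(1)\bigr)\sqrt m .
\]
Since $I(\xi;J_0|\mathbf Y_2,\cC)=H(J_0|\mathbf Y_2,\cC)-H(J_0|\xi,\cC)$, it follows from \eqref{eq:small} that $I(\xi;J_0|\mathbf Y_2,\cC)>c\,H(J_0|\xi,\cC)$ for large $m$. The same inequality then holds for at least one codebook, which proves the lemma.

\end{document}
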